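\documentclass[a4paper]{jpconf}
\usepackage{amssymb}
\begin{document}

\title{Optimal bounds on non-factorizable neutrino oscillations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how far New Physics can take a neutrino oscillation experiment from the usual factorized description, assuming only the number $n$ of light neutrino states. The square roots of the event rates of any $n+1$ sources are shown to obey polygon inequalities, and no other restriction. As a consequence, near detector rates give an optimal bound on the dependence of far detector rates on the production or detection process. They also bound the error of the pure state approximation, to all orders in the new couplings and for any matter profile. In particular, if three Majorana neutrinos change neither flavour nor lepton number at zero distance, their oscillations factorize at every distance, whatever their interactions. This is not true for Dirac neutrinos.
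\end{abstract}

\section{Introduction}
In the presence of New Physics (NP) a neutrino event rate need not be the product of a flux, a universal oscillation probability and a cross section. Del Aguila, Syska and Zra{\l}ek \cite{ASZ} stressed this using density matrices \cite{OSZ}. They asked when pure states suffice, how accurate factorization is, and whether NP can be confined to the propagation, and they estimated the effects for a given effective Lagrangian. It was later shown that the pure state description \cite{Grossman} is correct to first order in the new couplings, and to all orders under certain conditions on the amplitudes \cite{FGT}. The formalism now includes matter effects and has been applied to long baseline and reactor experiments \cite{KTU,GPP}. Flavour change at zero distance has also been used to constrain the couplings of particular parametrizations \cite{Antusch,Biggio}. To our knowledge, however, there is no bound on the failure of factorization which holds without a model for the amplitudes.

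Here we answer the three questions in terms of observable rates, for arbitrary interactions of $n$ light states. We find: (i) If nothing is assumed about the propagation, pure states reproduce any set of rates involving at most $n+1$ sources or at most $n+1$ measurements, whereas $n+2$ of each can exclude them. (ii) The process dependence of the far rates and the error of the pure state approximation obey the explicit bounds (\ref{process}) and (\ref{error}). The first is attained for every admissible set of near rates, and so is each of the two terms of the second. (iii) If there is no flavour change at zero distance, factorization is exact and all NP can be moved into the propagation. The last property separates Majorana from Dirac neutrinos. The general idea of learning about uncharacterized devices from their dimension alone is borrowed from quantum information theory (see {\it e.g.} \cite{Gallego,Tavakoli}).

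\section{Relation between the pure state and density matrix descriptions}
Let there be $n$ light neutrino states with a given momentum. A source $a$ is described by the $n\times n$ matrix $\varrho_a=\sum A A^\dagger$, where $A$ is the column of production amplitudes and the sum runs over all unobserved variables. We include the flux in $\varrho_a$, so that its trace is arbitrary. In the same way the detection amplitudes of a channel $b$ define a matrix $D_b$. Both are positive semidefinite, and this is all we use. Omitting the geometrical factor, the rates at the far and near detectors are (see Refs. \cite{ASZ,GPP} for their derivation)
\begin{eqnarray}
\label{rates}
R_{ab}={\rm Tr}\,[D_b\,S\varrho_aS^\dagger]={\rm Tr}\,[X_b\,\varrho_a],\qquad
Z_{ab}={\rm Tr}\,[D_b\,\varrho_a],
\end{eqnarray}
where $S$ is the evolution matrix, common to the sources being compared, and $X_b=S^\dagger D_bS$. We call any positive semidefinite $X_b$ a measurement, so each choice of channel, baseline and medium gives one. The bounds below remain valid if $\varrho\to S\varrho S^\dagger$ is replaced by any linear map preserving positivity, which covers absorption and decoherence. Since the trace is symmetric, every statement about sources has a counterpart for detectors.

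Each source defines a seminorm $\|x\|_a=(x^\dagger\varrho_ax)^{1/2}$ on $\mathbb{C}^n$. Writing $X_b=\sum_jy_jy_j^\dagger$ we have $R_{ab}=\sum_j\|y_j\|_a^2$. Thus, for non-negative constants $\kappa_a$, the Minkowski inequality gives
\begin{eqnarray}
\label{mink}
\kappa_a\|x\|_a\le\sum_{c\ne a}\kappa_c\|x\|_c\ \ \mbox{for all }x
\quad\Longrightarrow\quad
\kappa_a\sqrt{R_{ab}}\le\sum_{c\ne a}\kappa_c\sqrt{R_{cb}}\ \ \mbox{for all }X_b .
\end{eqnarray}

Consider now a table of non-negative numbers $R_{ab}$, with $n+1$ rows $a=0,\dots,n$ and any number of columns. {\it The following three properties are equivalent:

(a) $R_{ab}={\rm Tr}\,[X_b\varrho_a]$ for some positive semidefinite $n\times n$ matrices.

(b) There are weights $\lambda_a\ge0$, not all zero, such that
\begin{eqnarray}
\label{polygon}
\lambda_a\sqrt{R_{ab}}\le\sum_{c\ne a}\lambda_c\sqrt{R_{cb}}\qquad\mbox{for all }a,b .
\end{eqnarray}

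(c) $R_{ab}=|x_b^\dagger s_a|^2$ for some vectors $s_a,x_b\in\mathbb{C}^n$.

\noindent Moreover, given the sources $\varrho_a$, the same weights serve for every measurement.}

The sufficiency of (\ref{polygon}) was noted by Lee, Wei and de Wolf \cite{LWW}, and the equivalence of (b) and (c) is in Goucha and Gouveia \cite{GG}, following Camion and Hoffman \cite{CH}. What is new is that (\ref{polygon}) is also necessary for mixed states. Our proof adapts the duality argument of Ref. \cite{GG} to seminorms.

Assume (a). For each $a$ and $x\in\mathbb{C}^n$ define a vector $g\in\mathbb{R}^{n+1}$, said to be of type $a$, by $g_a=\|x\|_a$ and $g_c=-\|x\|_c$ for $c\ne a$. By Eq. (\ref{mink}) it is enough to find $\lambda$ in the simplex $\lambda_a\ge0$, $\sum_a\lambda_a=1$ with $\lambda\cdot g\le0$ for all these $g$. Suppose there is none. Then the open sets $\{\lambda:\lambda\cdot g>0\}$ cover the simplex, and by compactness finitely many of them do. By the minimax theorem, a convex combination of the corresponding vectors has all its components positive. By Carath\'eodory's theorem for cones, it is a positive combination of at most $n+1$ of them. Only a vector of type $a$ can have a positive component $a$, so there is exactly one of each type. Absorbing the coefficients in the vectors $x$, we obtain $x_0,\dots,x_n$ with
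\begin{eqnarray}
\label{dominant}
\|x_a\|_a>\sum_{c\ne a}\|x_c\|_a\qquad\mbox{for all }a .
\end{eqnarray}
But $n+1$ vectors of $\mathbb{C}^n$ satisfy a non-trivial relation $\sum_ct_cx_c=0$. If $|t_a|$ is the largest coefficient, then $|t_a|\,\|x_a\|_a\le|t_a|\sum_{c\ne a}\|x_c\|_a$, in contradiction with Eq. (\ref{dominant}). This proves (b), with weights which depend only on the sources.

Assume (b). In each column the lengths $\lambda_a\sqrt{R_{ab}}$ close a plane polygon, because none exceeds the sum of the others. Hence there are amplitudes $M_{ab}$ with $|M_{ab}|^2=R_{ab}$ and $\sum_a\lambda_aM_{ab}=0$ for all $b$. The matrix $M$ has rank at most $n$, so $M_{ab}=x_b^\dagger s_a$ with vectors in $\mathbb{C}^n$, which is (c). Finally, (c) is a particular case of (a).

Thus $n+1$ sources, or $n+1$ measurements, can never show that a density matrix is needed, unless a hypothesis on $S$ is used to relate different measurements. One more of each is enough. For $n=2$ take the pure sources $(1,0)$, $(0,1)$, $(1,1)$ and the mixed source $\varrho={\rm diag}(1,1)$, with the pure measurements $(1,0)$, $(0,1)$, $(1,-1)$, $(1,i)$. They give
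\begin{eqnarray}
R=\left(\begin{array}{cccc}1&0&1&1\\0&1&1&1\\1&1&0&2\\1&1&2&2\end{array}\right).
\end{eqnarray}
Suppose that an amplitude matrix of rank two reproduces this table. After rephasing, its first rows are $m_1=(1,0,1,1)$ and $m_2=(0,1,1,e^{i\theta})$, and each of the others is, up to a phase, of the form $m_1+e^{i\phi}m_2$. The third row requires $e^{i\phi}=-1$ and then $\cos\theta=0$. The fourth requires $\cos\phi=\cos(\phi+\theta)=0$, which is then impossible. So the rank is at least three. For $n>2$ we add $n-2$ orthogonal states, each with its own source and measurement. Any amplitude matrix is then block diagonal and has rank at least $n+1$.

\section{Largest NP effects allowed by the near detector rates}
We choose $n$ reference sources and $n$ reference detection channels, labelled by the flavour of the charged lepton, and normalize each channel so that $Z_{\alpha\alpha}=1$. No absolute flux or cross section has to be known for this. Let
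\begin{eqnarray}
\label{G}
\zeta_{\alpha\beta}=\sqrt{Z_{\alpha\beta}}\ \ (\alpha\ne\beta),\qquad\zeta_{\alpha\alpha}=0,\qquad
G=(1-\zeta)^{-1}=1+\zeta+\zeta^2+\cdots .
\end{eqnarray}
We call the near rates admissible if the spectral radius of $\zeta$ is less than one, and we assume this unless stated otherwise. For $n=3$ it suffices that all the off-diagonal $Z_{\alpha\beta}$ be below $1/4$. The entries of $G$ are then non-negative, and $G_{\alpha\alpha}\ge1$.

We first bound the process dependence. {\it Let $\varrho_0$ be any further source, and $z_\beta=\sqrt{Z_{0\beta}}$. Then for every measurement
\begin{eqnarray}
\label{process}
\sqrt{R_{0b}}\le\sum_\gamma K_\gamma\sqrt{R_{\gamma b}},\qquad K_\gamma=\sum_\beta z_\beta G_{\beta\gamma}.
\end{eqnarray}
Equality can be reached for any admissible $\zeta$, any $z$ and any values of $R_{\gamma b}$.}

To prove it, take the weights of Eq. (\ref{polygon}) for these $n+1$ sources. For the near channel $\beta$ and $a=\beta$ the inequality reads $\lambda_\beta\le\lambda_0z_\beta+\sum_\gamma\lambda_\gamma\zeta_{\gamma\beta}$. In terms of row vectors this is $\lambda(1-\zeta)\le\lambda_0z$, and multiplying by the non-negative matrix $G$ we get $\lambda_\gamma\le\lambda_0K_\gamma$. In particular $\lambda_0>0$, for otherwise all the weights would vanish. Eq. (\ref{polygon}) with $a=0$ now gives Eq. (\ref{process}).

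For the equality, let $e_\beta$ be the standard basis and $u_\gamma$ the real vector formed by the row $\gamma$ of $1-\zeta$. Take $D_\beta=e_\beta e_\beta^\dagger$, $\varrho_\gamma=u_\gamma u_\gamma^\dagger$ and $\varrho_0=u_0u_0^\dagger$, with $u_0=\sum_\gamma K_\gamma u_\gamma=z$. These matrices reproduce the near rates. The $u_\gamma$ form a basis, so there is an $x$ with $u_\gamma^\dagger x=\sqrt{R_{\gamma b}}$ for all $\gamma$, and $X_b=xx^\dagger$ saturates the bound. Up to normalization, this is the channel $\beta$ after any unitary evolution with $S^\dagger e_\beta\propto x$.

Admissibility cannot be weakened. The Camion-Hoffman theorem \cite{CH,GG} states that all complex matrices with moduli $\sqrt{Z_{\alpha\beta}}$ are non-singular if and only if $Z$ is admissible for some labelling of the channels. If it is not, the near rates are reproduced by pure states orthogonal to $e_n$. Then $\varrho_0=\varrho_\alpha+t\,e_ne_n^\dagger$ has the same near rates as $\varrho_\alpha$ for all $t>0$. For $X_b=e_ne_n^\dagger$ its far rate is $t$, while those of the reference sources vanish.

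Suppose that the new source has flavour $\alpha$, as when muon decay is compared with pion decay, and normalize it so that $z_\alpha=1$. If the near rates remain admissible when it replaces the source $\alpha$, exchanging the two in Eq. (\ref{process}) gives a lower bound as well. When the other $z_\gamma$ and all the $\zeta_{\gamma\delta}$ are of order $\epsilon$, both bounds combine into
\begin{eqnarray}
\label{linear}
\left|\sqrt{R_{0b}}-\sqrt{R_{\alpha b}}\right|\le\sum_{\gamma\ne\alpha}(z_\gamma+\zeta_{\alpha\gamma})\sqrt{R_{\gamma b}}+O(\epsilon^2).
\end{eqnarray}
Similarly, any further detection channel $0$ satisfies the optimal bound $\sqrt{R_{a0}}\le\sum_{\delta,\gamma}\sqrt{R_{a\delta}}\,G_{\delta\gamma}\sqrt{Z_{\gamma0}}$.

We turn next to the pure state approximation. {\it There are vectors $s_\alpha$ and $d_\beta$, independent of the baseline and of the medium, such that for every $S$
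\begin{eqnarray}
\label{error}
0\le R_{\alpha\beta}-|d_\beta^\dagger Ss_\alpha|^2\le
\Big(\sum_{\gamma\ne\alpha}\frac{G_{\alpha\gamma}}{G_{\alpha\alpha}}\sqrt{R_{\gamma\beta}}\Big)^2+
\Big(\sum_{\delta\ne\beta}\sqrt{R_{\alpha\delta}}\,\frac{G_{\delta\beta}}{G_{\beta\beta}}\Big)^2 .
\end{eqnarray}
For $n\ge3$ and any admissible near rates there is a theory in which, however the vectors are chosen, the error is at least the first term for some unitary $S$. The same is true of the second term.}

Fix $\alpha$ and set $k_\gamma=G_{\alpha\gamma}/G_{\alpha\alpha}$. In this proof and in the example after it, $\gamma$ and $\delta$ run over the flavours other than $\alpha$. We shall construct $s_\alpha$ such that
\begin{eqnarray}
\label{rankone}
0\le x^\dagger(\varrho_\alpha-s_\alpha s_\alpha^\dagger)\,x\le\Big(\sum_\gamma k_\gamma\|x\|_\gamma\Big)^2\qquad\mbox{for all }x .
\end{eqnarray}
From $G(1-\zeta)=1$ we have $k_\delta=\zeta_{\alpha\delta}+\sum_\gamma k_\gamma\zeta_{\gamma\delta}$. The column sums $h_\delta$ of $G$ satisfy $h_\delta\ge1+\sum_\gamma h_\gamma\zeta_{\gamma\delta}$. Hence for $\tau>0$ the numbers $q_\gamma=k_\gamma+\tau h_\gamma$ obey the strict inequalities $q_\delta>\zeta_{\alpha\delta}+\sum_\gamma q_\gamma\zeta_{\gamma\delta}$. By Eq. (\ref{mink}), applied to the measurement $D_\delta$, there must then be for each $\delta$ a vector $x_\delta$ with
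\begin{eqnarray}
\label{xdelta}
q_\delta\|x_\delta\|_\delta>\|x_\delta\|_\alpha+\sum_{\gamma\ne\delta}q_\gamma\|x_\delta\|_\gamma .
\end{eqnarray}
Define $p_\gamma=\varrho_\gamma x_\gamma/\|x_\gamma\|_\gamma$. Then $p_\gamma^\dagger x_\gamma=\|x_\gamma\|_\gamma$, and $|p_\gamma^\dagger x|\le\|x\|_\gamma$ by the Schwarz inequality. For $w=\sum_\delta c_\delta x_\delta$, with the $c_\delta$ not all zero, Eq. (\ref{xdelta}) gives
\begin{eqnarray}
\label{w}
\sum_\gamma q_\gamma|p_\gamma^\dagger w|\ge
\sum_\delta|c_\delta|\Big(q_\delta\|x_\delta\|_\delta-\sum_{\gamma\ne\delta}q_\gamma\|x_\delta\|_\gamma\Big)
>\sum_\delta|c_\delta|\,\|x_\delta\|_\alpha\ge\|w\|_\alpha .
\end{eqnarray}
In particular, the linear map $(c_\delta)\to(p_\gamma^\dagger w)$ of $\mathbb{C}^{n-1}$ is invertible. So the vectors orthogonal to all the $p_\gamma$ form a line, spanned by some $f$, and every $x$ can be written as $x=w+tf$, with $p_\gamma^\dagger w=p_\gamma^\dagger x$. Let $s=\varrho_\alpha f/\|f\|_\alpha$, or $s=0$ if $\|f\|_\alpha=0$. Completing the square and using Eq. (\ref{w}),
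\begin{eqnarray}
x^\dagger(\varrho_\alpha-ss^\dagger)\,x=\min_{t'}\|x-t'f\|_\alpha^2\le\|w\|_\alpha^2\le\Big(\sum_\gamma q_\gamma\|x\|_\gamma\Big)^2 .
\end{eqnarray}
The left-hand side is non-negative, so $s$ stays bounded as $\tau\to0$, and any limit point $s_\alpha$ satisfies Eq. (\ref{rankone}). The same construction with sources and detectors exchanged provides $d_\beta$. Finally,
\begin{eqnarray}
R_{\alpha\beta}-|d_\beta^\dagger Ss_\alpha|^2=
{\rm Tr}\,[X_\beta(\varrho_\alpha-s_\alpha s_\alpha^\dagger)]+
{\rm Tr}\,[(D_\beta-d_\beta d_\beta^\dagger)\,Ss_\alpha s_\alpha^\dagger S^\dagger],
\end{eqnarray}
and both traces are non-negative. Eqs. (\ref{rankone}) and (\ref{mink}) bound the first one by the first term of Eq. (\ref{error}). Their counterparts for detectors, together with $s_\alpha s_\alpha^\dagger\le\varrho_\alpha$, bound the second one by the second term.

To see that the first term is reached, keep the pure $D_\beta$ and $\varrho_\gamma$ of the previous example and take
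\begin{eqnarray}
\varrho_\alpha=vv^\dagger+(1-\ell^2)\,e_\alpha e_\alpha^\dagger,\qquad
v=\sum_\gamma k_\gamma u_\gamma=\frac{e_\alpha}{G_{\alpha\alpha}}-u_\alpha,\qquad
\ell=1-\frac{1}{G_{\alpha\alpha}} .
\end{eqnarray}
Since $v_\gamma=\zeta_{\alpha\gamma}$, $v_\alpha=-\ell$ and $0\le\ell<1$, the near rates are reproduced. Let $f=Ge_\alpha$, which is orthogonal to all the $u_\gamma$. Given non-negative numbers $r_\gamma$, not all zero, let $y$ solve $y_\alpha=0$ and $u_\gamma^\dagger y=r_\gamma$. This is possible because deleting the row and the column $\alpha$ does not increase the spectral radius of $\zeta$. For $x=c\,y+c'f$ we have $\|x\|_\gamma=|c|\,r_\gamma$ and
\begin{eqnarray}
\label{sharp}
\|x\|_\alpha^2=\Big(\sum_\gamma k_\gamma\|x\|_\gamma\Big)^2+(1-\ell^2)\,G_{\alpha\alpha}^2|c'|^2 .
\end{eqnarray}
Now let $s'$ and $d'$ be any trial states, and choose in this plane a unit vector $x$ orthogonal to $s'$. As $n\ge3$, there is a unitary $S^\dagger$ which sends $e_\beta$ to $x$, and the part of $d'$ orthogonal to $e_\beta$ to a vector orthogonal to both $x$ and $s'$. The trial rate $|d'^\dagger Ss'|^2$ then vanishes. The true rate is $\|x\|_\alpha^2$, which by Eq. (\ref{sharp}) is at least the first term of Eq. (\ref{error}). Since the $r_\gamma$ are arbitrary, no coefficient in Eq. (\ref{rankone}) can be lowered. The second term follows by symmetry. Thus Eq. (\ref{error}) is attained whenever the row $\alpha$ or the column $\beta$ of $\zeta$ vanishes. We do not claim that the two terms can be saturated at once in general.

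As an illustration take $n=3$, with all the off-diagonal $Z_{\alpha\beta}$ below $\epsilon^2$. Then $k_\gamma\le\epsilon/(1-\epsilon)$, and
\begin{eqnarray}
0\le R_{\alpha\beta}-|d_\beta^\dagger Ss_\alpha|^2\le\frac{2\epsilon^2}{(1-\epsilon)^2}
\Big(\sum_{\gamma\ne\alpha}R_{\gamma\beta}+\sum_{\delta\ne\beta}R_{\alpha\delta}\Big).
\end{eqnarray}
For $\epsilon^2=10^{-3}$, which is the order of the NOMAD limit on $\nu_\mu\to\nu_e$ \cite{NOMAD}, the prefactor is below $2.2\times10^{-3}$. In contrast, the coefficients in Eq. (\ref{linear}) can reach $2\epsilon\simeq0.06$. At this near detector precision, effects of a few per cent like those discussed in Ref. \cite{ASZ} are possible, but they are reproduced by process dependent pure states to a few per mille.

Finally, consider the case $\zeta=0$. Eq. (\ref{rankone}) and its counterpart show that $\varrho_\alpha=s_\alpha s_\alpha^\dagger$ and $D_\beta=d_\beta d_\beta^\dagger$, with $d_\beta^\dagger s_\alpha=\delta_{\alpha\beta}$ after a choice of phases. If another source $a$ gives near events only in the channel $\alpha$, Eq. (\ref{process}) implies $\varrho_a\le Z_{a\alpha}\varrho_\alpha$. As $\varrho_\alpha$ has rank one, $\varrho_a$ is a multiple of it, and the near rate fixes $\varrho_a=Z_{a\alpha}\varrho_\alpha$. The same holds for another channel $b$ which responds only to the source $\beta$. Hence, {\it if no process changes flavour at zero distance, then for every baseline and medium
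\begin{eqnarray}
\label{fact}
R_{ab}=Z_{a\alpha}\,P_{\alpha\to\beta}\,Z_{\beta b},\qquad
P_{\alpha\to\beta}=|(B^{-1}SB)_{\beta\alpha}|^2,
\end{eqnarray}
where $B$ is the matrix with columns $s_\alpha$.} The converse is immediate, because $P_{\alpha\to\beta}=\delta_{\alpha\beta}$ for $S=1$. Eq. (\ref{fact}) describes standard production and detection, with the Hamiltonian ${\cal H}$ replaced by $B^{-1}{\cal H}B$. The latter is Hermitian if and only if $BB^\dagger$ commutes with ${\cal H}$. It is known that source and detector effects can cancel at zero distance for pure states \cite{KLOS}. Eq. (\ref{fact}) shows that mixed states offer no other way of hiding from the near detector.

\section{Differences between Dirac and Majorana neutrinos}
Three Majorana neutrinos have $n=6$ states, counting both helicities. There are also six reference processes, one for each charged lepton $e^\pm$, $\mu^\pm$, $\tau^\pm$, and wrong-sign events simply enter $\zeta$. All the above results then hold for any scalar, vector or tensor interaction, even if the helicity is not conserved in the propagation.

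Three Dirac neutrinos have twelve states for the same six processes, and they can violate the $n=6$ bounds. As an example, add to the semileptonic $(V-A)\times(V-A)$ interaction its mirror image, with a real relative strength $\eta$ and the same mixing matrix. Let $\Pi_\alpha^\pm$ be the projector on the flavour $\alpha$ with helicity $\pm$. For unpolarized semileptonic processes summed over angles, parity conservation in the strong interaction gives
\begin{eqnarray}
\varrho_\alpha=\Pi_\alpha^-+\eta^2\Pi_\alpha^+,\qquad
D_\beta=\frac{\Pi_\beta^-+\eta^2\Pi_\beta^+}{1+\eta^4},
\end{eqnarray}
and similarly for antineutrinos, so that $\zeta=0$. Muon decay is unchanged and provides a second $\nu_\mu$ source, $\varrho_0=(1+\eta^4)\Pi_\mu^-$, with exactly the same near rates as $\varrho_\mu$. By Eq. (\ref{fact}), any theory of three Majorana neutrinos with these near rates predicts $R_{\mu\beta}=R_{0\beta}$. In the Dirac theory, however, only the negative helicity feels the matter potential, and
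\begin{eqnarray}
\label{dirac}
R_{\mu\beta}-R_{0\beta}=\frac{\eta^4}{1+\eta^4}\left(P^{\rm vacuum}_{\mu\to\beta}-P^{\rm matter}_{\mu\to\beta}\right).
\end{eqnarray}
The difference found in Refs. \cite{ASZ,ASZ2} compares Dirac and Majorana neutrinos for given couplings. The one in Eq. (\ref{dirac}) cannot be reproduced by any choice of the Majorana couplings. It is a distinction of principle, for it is of fourth order in $\eta$, and additional light sterile states could imitate it.

The fourth order is typical. If the medium conserves helicity and the detection is summed over the azimuth, a Dirac rate is the sum of two helicity contributions. Our results apply with $n=3$ to the negative helicity one. The other is at most ${\rm Tr}\,\varrho^+\,{\rm Tr}\,D^+$, where $\varrho^+$ and $D^+$ are the positive helicity blocks, each quadratic in the new couplings.

All the bounds refer to a fixed neutrino energy, and their optimality is within the class of all positive matrices, so a particular Lagrangian may allow smaller effects. They also require a full set of reference processes, including a $\nu_\tau$ source, which long baseline experiments lack at present. Any positive matrix supplied by theory can take its place, and the bounds then depend on the rates assumed for it.

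\end{document}
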